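\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\st}[1]{\mathfrak{#1}}
\newcommand{\sA}{\st{A}}
\newcommand{\sB}{\st{B}}
\newcommand{\sG}{\st{G}}
\newcommand{\sM}{\st{M}}
\newcommand{\sF}{\st{F}}
\newcommand{\sW}{\st{W}}
\newcommand{\sX}{\st{X}}
\newcommand{\sY}{\st{Y}}
\newcommand{\GB}{\st{G}_{\st{B}}}
\newcommand{\KN}{\st{K}^{\ell}_N}
\newcommand{\pw}[1]{#1^{\langle Z\rangle}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Aut}{\mathrm{Aut}}
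\newcommand{\age}{\mathrm{age}}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}

\title[Undirected graphs suffice]{Undirected Graphs Suffice for the Bodirsky--Pinsker Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bodirsky--Pinsker conjecture predicts which reducts of finitely bounded homogeneous structures have a tractable Constraint Satisfaction Problem (CSP). Pinsker, Rydval, Sch\"obi, Spiess, and Winkler showed that it is enough to prove it for templates without algebraicity, or for templates whose polymorphisms are essentially injective. We strengthen both results.

Our first theorem shows that the conjecture is equivalent to its restriction to undirected graphs. For any given $k$, the graph and the homogeneous structure above it may be assumed to be primitive, to have no algebraicity, and to have the same orbits of $k$-tuples as the random graph. With uniform hypergraphs in place of graphs, they may be assumed $k$-transitive. Our second theorem shows that, after adding two relations at no computational cost, every polymorphism is an embedding of a direct power of the graph, up to dummy variables.

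The constructions preserve the CSP up to Datalog-reductions, as well as model-complete cores and Ramsey expansions. They also preserve the hardness criterion of the conjecture for all countable templates, without the bound on orbit growth needed in the earlier work.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graphs in finite-domain constraint satisfaction}
For a structure $\sA$ with a finite relational signature, the \emph{template}, $\CSP(\sA)$ is the problem of deciding whether a finite input structure has a homomorphism to $\sA$. If $\sA$ pp-constructs the triangle $\st{K}_3$, then this problem is NP-hard~\cite{BOP}. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that all other finite templates have a CSP in P.

Feder and Vardi~\cite{FV} had shown that it would have been enough to prove the complexity dichotomy for directed graphs. Undirected graphs form a much smaller special case, which Hell and Ne\v{s}et\v{r}il~\cite{HN} settled in 1990: the CSP of a finite loopless graph is NP-complete unless the graph is bipartite.

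\subsection{The infinite-domain conjecture and its scope}
A relational structure is \emph{homogeneous} if all isomorphisms between its finite substructures are restrictions of automorphisms. It is \emph{finitely bounded} if its signature is finite and the finite structures embedding into it are characterized by finitely many forbidden substructures, its \emph{bounds}.

\begin{conjecture}[Bodirsky and Pinsker; see \cite{BPP,BOP,BKOPP}]\label{conj}
Let $\sA$ be a reduct of a countable finitely bounded homogeneous structure $\sB$. If $\sA$ does not pp-construct $\st{K}_3$, then $\CSP(\sA)$ is in P.
\end{conjecture}

We say that such an $\sA$ is \emph{in the scope} of the conjecture, and call $\sB$ a \emph{ground structure} for it. General methods, such as smooth approximations~\cite{MP}, work under additional hypotheses. Typical ones are the absence of algebraicity, multiple transitivity, and forms of primitivity.

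Pinsker, Rydval, Sch\"obi, Spiess, and Winkler~\cite{PRSSW} asked which structural and which algebraic hypotheses come for free. They replace each element of $\sA$ by an infinite equivalence class and obtain a template $(\mathbb{Q}\wr\sA,{\neq})$ without algebraicity. This template is \emph{CSP-injective}: every satisfiable instance has an injective solution. Adding the relation
\[ I_4:=\{(x,x',y,z)\mid x=x'\Rightarrow y=z\} \]
makes all polymorphisms injective up to dummy variables. If $\sA$ is \emph{non-contractible}, i.e., has no constant endomorphism, then both new CSPs are Datalog-interreducible with $\CSP(\sA)$. The hardness criterion is shown to be preserved when $\sA$ has less than doubly exponential orbit growth, which is the case in the scope of the conjecture.

These templates keep the whole signature of $\sA$ and all its orbits of elements, and they are imprimitive by design.

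\subsection{Contributions}
We show that the signature, and the orbits up to any fixed arity, can be prescribed as well.

\subsubsection{Graphs suffice}
An \emph{$\ell$-uniform hypergraph} is a structure with a single $\ell$-ary relation $E$ which consists of injective tuples and is invariant under permuting coordinates. For $\ell=2$, this is a loopless undirected graph. We call an expansion $\st{H}$ of an $\ell$-uniform hypergraph $\sG$ \emph{$k$-random} if
\begin{itemize}
\item every $\ell$-uniform hypergraph with at most $k$ vertices embeds into $\sG$, and
\item every isomorphism between induced subhypergraphs of $\sG$ with at most $k$ vertices extends to an automorphism of $\st{H}$.
\end{itemize}
Thus $\st{H}$ has the same orbits of $k$-tuples as the random $\ell$-uniform hypergraph. If $k>\ell$, then $\Aut(\st{H})$ is $(\ell-1)$-transitive and primitive. For $\ell=2$, primitivity holds because edges and non-edges are the only orbits of injective pairs, and both $\sG$ and its complement are connected.

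\begin{theorem}\label{thm:main}
Let $k>\ell\geq 2$, and let $\sA$ be a countable structure with a finite relational signature. There is a countably infinite $\ell$-uniform hypergraph $\sG$ with the following properties.
\begin{enumerate}
\item\label{m:int} $\sG$ is CSP-injective and pp-interprets $\sA$.
\item\label{m:red} If $\sA$ is non-contractible, then $\CSP(\sA)$ and $\CSP(\sG)$ are interreducible, both in Datalog and in logarithmic space.
\item\label{m:core} If $\sA$ is $\omega$-categorical, then so is $\sG$. In this case, $\sG$ is a model-complete core if and only if $\sA$ is one.
\item\label{m:K3} $\sG$ pp-constructs $\st{K}_3$ if and only if $\sA$ does.
\end{enumerate}
Moreover, every expansion $\sB$ of $\sA$ with a finite relational signature gives rise to an expansion $\GB$ of $\sG$ with a finite relational signature such that the following hold.
\begin{enumerate}\setcounter{enumi}{4}
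\item\label{m:random} $\GB$ is $k$-random and has no algebraicity.
\item\label{m:fbh} If $\sB$ is $\omega$-categorical, homogeneous, or finitely bounded homogeneous, then $\GB$ has the same property.
\item\label{m:ramsey} If $\sB$ is homogeneous, then the expansion $(\GB,\prec)$ by a generic linear order is Ramsey if and only if $\sB$ is Ramsey.
\end{enumerate}
\end{theorem}

So extending the Hell--Ne\v{s}et\v{r}il classification to the graphs in the scope of Conjecture~\ref{conj} amounts to settling the entire conjecture. Furthermore, any hypothesis on the orbits of bounded arity comes for free as soon as one ground structure without algebraicity satisfies it.

\begin{corollary}\label{cor:equiv}
For every $k\geq 3$, Conjecture~\ref{conj} is equivalent to each of its restrictions to
\begin{enumerate}
\item undirected graphs with a $k$-random ground structure without algebraicity;
\item uniform hypergraphs with a $k$-transitive ground structure without algebraicity;
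\item templates with a ground structure that expands $\st{D}$ and has the same orbits of $k$-tuples as $\st{D}$, where $\st{D}$ is any fixed countable finitely bounded homogeneous structure without algebraicity.
\end{enumerate}
The same holds for the weaker conjecture that all CSPs in the scope are in P or NP-complete.
\end{corollary}

\begin{example}
Apply Theorem~\ref{thm:main} with $\ell=2$ to the Boolean templates for 2-SAT and Horn-3-SAT. We obtain edge-transitive graphs in the scope of the conjecture whose CSPs are NL-complete and P-complete, respectively. Linear equations modulo $2$ give such a graph whose CSP is in P but, by~\cite{ABD}, is not expressible in fixed-point logic with counting.
\end{example}

\subsubsection{Polymorphisms are embeddings}
For the hypergraph $\sG$ of Theorem~\ref{thm:main}, put
\[ I_E:=\{(\bar x,y,z)\mid E(\bar x)\Rightarrow y=z\}\qquad\text{and}\qquad \sG^+:=(\sG,I_4,I_E). \]
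The two new relations have quantifier-free definitions in $\sG$, so adding them to $\GB$ does not affect items~\eqref{m:random}--\eqref{m:ramsey}.

\begin{theorem}\label{thm:pol}
The polymorphisms of $\sG^+$ are, up to dummy variables, exactly the embeddings of the direct powers $\sG^n$ into $\sG$. Such embeddings exist for all $n\geq 1$. Items~\eqref{m:core} and~\eqref{m:K3} of Theorem~\ref{thm:main}, and item~\eqref{m:red} for Datalog-reductions, hold with $\sG^+$ in place of $\sG$.
\end{theorem}

This goes beyond essential injectivity: it determines the behaviour of all polymorphisms on the orbits of $k$-tuples of $\GB$. Identify such an orbit with the set of atomic $\{E\}$-formulas that it satisfies. Then every polymorphism acts on these orbits, by intersecting the arguments on which it depends. Operations that act on the orbits of tuples of \emph{every} length are called canonical, and they underlie the reduction to finite domains in~\cite{BM}. Theorem~\ref{thm:pol} shows that canonicity up to any fixed length is no restriction.

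\subsubsection{Orbit growth plays no role}
Item~\eqref{m:K3} assumes neither slow orbit growth nor $\omega$-categoricity. As a consequence, these hypotheses can also be dropped from the corresponding statements in~\cite{PRSSW}.

\begin{corollary}\label{cor:growth}
Let $\sA$ be a countable structure with a finite relational signature. If one of $\sA$, $(\mathbb{Q}\wr\sA,{\neq})$, and $(\mathbb{Q}\wr\sA,{\neq},I_4)$ pp-constructs $\st{K}_3$, then all three do.
\end{corollary}

\subsection{Related work}
Theorems~\ref{thm:main} and~\ref{thm:pol} strengthen the first two main theorems of~\cite{PRSSW}, and our treatment of $I_4$ and $I_E$ follows the treatment of $I_4$ there. In one respect~\cite{PRSSW} is more general: it transfers finite boundedness also for non-homogeneous $\sB$. That case does not occur in Conjecture~\ref{conj}. We do not resolve the question from~\cite{PRSSW} whether the ground structure may be assumed Ramsey; see Section~\ref{sec:concl}.

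The closest finite-domain result is the reduction to directed graphs of~\cite{FV}, together with its algebraic refinement in~\cite{BDJN}. Barto, Bodor, Kozik, Mottet, and Pinsker~\cite{BBKMP} lifted the hardness part of the Hell--Ne\v{s}et\v{r}il theorem to $\omega$-categorical graphs with no edge inside an orbit. Our graphs have just one orbit of vertices, so they lie outside that case. Conjecture~\ref{conj} is known for the first-order reducts of homogeneous graphs~\cite{BP,BMPP} and of various homogeneous hypergraphs, including the random ones~\cite{MNP}. By Corollary~\ref{cor:equiv}, passing from ``random'' to ``$k$-random'' in these results would settle it in full.

Several of our techniques have precedents. Encodings of a structure on tuples of another one appear in~\cite{BMOOPW}, and in Hrushovski's construction as used in~\cite{GJKMP}. Section~\ref{sec:generic} adapts to labelled hypergraphs the analysis of existentially closed graphs with forbidden homomorphisms by Cherlin, Shelah, and Shi~\cite{CSS}; see also~\cite{HuN}. The criterion in Lemma~\ref{lem:criterion} is a relational form of the height-1 conditions associated with graphs in~\cite{BMOOPW}.

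\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes terminology and states the results that we quote. In Section~\ref{sec:encoding} we build $\sG$ and $\GB$ and prove items~\eqref{m:random}--\eqref{m:ramsey} of Theorem~\ref{thm:main}. Section~\ref{sec:transfer} contains the proofs of the other items, of Theorem~\ref{thm:pol}, and of the corollaries. Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Bodirsky} for background.

\subsection{Relational structures}
Templates are non-empty, relations have positive arity, and substructures are induced. Maps are applied to tuples entry by entry. We write $\sX\to\sA$ if there is a homomorphism from $\sX$ to $\sA$. A \emph{polymorphism} of $\sA$ is a homomorphism $\sA^n\to\sA$.

A countable structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits of $n$-tuples for each $n$. Such a structure is a \emph{model-complete core} if each endomorphism agrees with some automorphism on each finite set. A structure has \emph{no algebraicity} if the pointwise stabilizer of a finite set never fixes a point outside that set.

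The class of finite structures that embed into $\sA$ is denoted by $\age(\sA)$. A countable homogeneous structure has no algebraicity if and only if its age has strong amalgamation. Two such structures with disjoint signatures have a \emph{generic superposition}. This is the homogeneous structure whose age consists of all finite structures whose two reducts lie in the two given ages. Its reducts are isomorphic to the given structures, and it is finitely bounded if they are~\cite[Sect.~2.3.6]{Bodirsky}. Superposing with $(\mathbb{Q};<)$ is called adding a \emph{generic linear order}.

\subsection{Interpretations and reductions}
A formula is \emph{primitive positive} (pp) if it is an existentially quantified conjunction of atomic formulas. A \emph{pp-interpretation} of $\sA$ in $\st{C}$ is a surjection from a subset of some $C^d$ onto $A$ under which the preimages of $A$, of equality, and of all relations of $\sA$ are pp-definable in $\st{C}$. Such interpretations compose. We say that $\st{C}$ \emph{pp-constructs} $\st{K}_3$ if it pp-interprets a structure $\st{P}$ with $\st{K}_3\to\st{P}\to\st{K}_3$.

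In a \emph{Datalog-reduction}, the domain, the equality, and the relations of the output are defined by Datalog programs on tuples over the input. Finite disjoint unions are allowed, as in~\cite{DO}. These reductions compose. A pp-interpretation of $\sA$ in $\st{C}$ gives a reduction from $\CSP(\sA)$ to $\CSP(\st{C})$, both in Datalog and in logarithmic space~\cite{ABD,DO,BOP}.

We use the Sparse Incomparability Lemma in the following form.

\begin{theorem}[\cite{NR}; see also \cite{FV}]\label{thm:sparse}
For every $g\in\mathbb{N}$ and every finite graph $Z$ that is not $3$-colourable, there is a finite graph $Z'\to Z$ of girth greater than $g$ that is not $3$-colourable.
\end{theorem}

\subsection{Ramsey structures}
A class of finite structures is \emph{Ramsey} if for all members $\sX,\sY$ there is a member $\st{Z}$ with the following property. For each $2$-colouring of the embeddings $\sX\to\st{Z}$, there is a copy of $\sY$ in $\st{Z}$ such that all embeddings of $\sX$ into this copy have the same colour. A homogeneous structure is Ramsey if its age is.

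\begin{theorem}[\cite{KPT}]\label{thm:kpt}
A countable homogeneous structure with a countable relational signature is Ramsey if and only if its automorphism group is extremely amenable. Extreme amenability passes to continuous homomorphic images. It also passes from a closed normal subgroup $K$ and the quotient $H/K$ to $H$.
\end{theorem}

A structure is \emph{irreducible} if any two of its elements occur together in a tuple of some relation. A \emph{homomorphism-embedding} is a homomorphism whose restrictions to irreducible substructures are embeddings. The next statement is the theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il on locally finite subclasses, applied inside the Ramsey class of all finite linearly ordered structures.

\begin{theorem}[{\cite[Sect.~2]{HuN}}]\label{thm:hn}
Let $\mathcal{K}$ be a hereditary class of finite structures in a finite relational signature, all linearly ordered by $\prec$, which has strong amalgamation. Suppose that there is an $n$ such that a finite structure $\st{C}$ has a homomorphism-embedding into a member of $\mathcal{K}$ whenever
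\begin{itemize}
\item $\prec$ is acyclic in $\st{C}$,
\item all irreducible substructures of $\st{C}$ are in $\mathcal{K}$, and
\item each substructure of $\st{C}$ with at most $n$ elements has a homomorphism-embedding into a member of $\mathcal{K}$.
\end{itemize}
Then $\mathcal{K}$ is Ramsey.
\end{theorem}

\section{Encoding templates in hypergraphs}\label{sec:encoding}

Fix $k$, $\ell$, and $\sA$ as in Theorem~\ref{thm:main}. Let $R_1$ be the equality on $A$, and let $R_2,\dots,R_t$ be the relations of $\sA$. Write $r_j$ for the arity of $R_j$, and set
\[ r:=\max\nolimits_j r_j,\qquad m:=k+1,\qquad u:=2rm. \]
From now on, all hypergraphs are $\ell$-uniform. Two distinct vertices are \emph{adjacent} if they lie in a common edge. A \emph{clique} is a set of at least $\ell$ vertices all of whose $\ell$-subsets are edges. A \emph{carrier} is an injective $m$-tuple that enumerates a clique. Homomorphisms between hypergraphs are injective on cliques, so they map carriers to carriers.

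We will attach elements of $A$ to carriers and use gadgets to impose the relations $R_j$ on them. Carriers have more than $k$ vertices, and the gadgets are highly connected. As a result, none of this structure is visible on $k$ vertices.

\subsection{Gadgets}
Let $\KN$ be the complete hypergraph on $N$ vertices, and let $\KN-e$ be obtained from it by deleting one edge.

\begin{lemma}\label{lem:gadgets}
There are integers $\rho>N>u$ and hypergraphs $\sF_1,\dots,\sF_t$ on $\rho$ vertices with the following properties. Each $\sF_j$ has distinguished disjoint carriers $\bar c_{j,1},\dots,\bar c_{j,r_j}$ whose union is a clique, and:
\begin{enumerate}
\item\label{g:central} $\sF_j$ has $u+1$ vertices that are adjacent to all other vertices;
\item\label{g:rigid} if $f\colon\sF_i\to\sF_j$ is a homomorphism, then $i=j$ and $f$ fixes the distinguished carriers;
\item\label{g:clique} $\KN\not\to\sF_j$ and $\sF_j\not\to\KN-e$.
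\end{enumerate}
\end{lemma}

\begin{proof}
Pick an odd $L>\max(2t,2rm,2\ell+3)$. We first define a graph $J_j$. Start with the cycle on $0,1,\dots,L-1$. Attach a cycle of length $2\ell+1$ at the vertex $0$ and a cycle of length $2\ell+3$ at the vertex $j$. Finally, add $u+1$ isolated vertices.

Let $\sF_j$ be the hypergraph on the same vertices whose edges are the independent $\ell$-sets of $J_j$. The distinguished carriers are obtained by cutting $(2,4,\dots,2r_jm)$ into blocks of length $m$. An independent pair can be padded with isolated vertices. So two distinct vertices are adjacent in $\sF_j$ exactly when they are non-adjacent in $J_j$. This gives~\eqref{g:central}.

The non-trivial component of $J_j$ has an odd number $2p+1$ of vertices, where $p$ does not depend on $j$. Deleting any one of them leaves this component with a perfect matching. Indeed, odd cycles have this property, and gluing two graphs at a vertex preserves it. Put $N:=u+p+2$ and $\rho:=u+2p+2$. Call a partition of a graph into complete subgraphs a \emph{cover}. Since $J_j$ has no triangles, we obtain:
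\begin{equation}\label{eq:cover}\tag{$*$}
\parbox{0.82\textwidth}{Every cover of $J_j$ has at least $N$ parts, and for each vertex $v$ the graph $J_j-v$ has a cover with $N-1$ parts.}
\end{equation}

For~\eqref{g:rigid}, note that $f$ maps distinct non-adjacent vertices of $J_i$ to distinct non-adjacent vertices of $J_j$. Hence covers pull back along $f$, and $f$ is surjective by~\eqref{eq:cover}. The two graphs have the same numbers of vertices and of edges, so $f$ is an isomorphism $J_i\to J_j$. Each of them has exactly three cycles, of different lengths. Therefore $f$ restricts to an automorphism of the long cycle with $f(0)=0$ and $f(i)=j$. As $0<i,j<L/2$, this automorphism is the identity.

For~\eqref{g:clique}, a copy of $\KN$ in $\sF_j$ would be an independent set of size $N$ in some $J_j-v$. This contradicts~\eqref{eq:cover}. Now suppose that $f\colon\sF_j\to\KN-e$ is a homomorphism. Its fibres cover $J_j$. So they consist of the $u+1$ isolated vertices, $p$ edges, and one further single vertex $w$. The $\ell$ fibres over the missing edge contain at most $2\ell$ vertices, and hence induce a forest in $J_j$. Choose a bipartition of this forest in which all one-element fibres lie on the same side. This is possible because only $w$ can fail to be isolated. That side is an independent set meeting each of the $\ell$ fibres once. It is thus an edge of $\sF_j$ that is mapped onto the missing edge, a contradiction.
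\end{proof}

A \emph{labelled hypergraph} is a hypergraph with a map $\lambda$ from its carriers to $A$. Embeddings and isomorphisms of labelled hypergraphs must preserve labels. A labelled hypergraph $\sY$ is \emph{admissible} if it has no clique of size $N$ and
\[ \big(\lambda(f(\bar c_{j,1})),\dots,\lambda(f(\bar c_{j,r_j}))\big)\in R_j \]
for all $j$ and all homomorphisms $f\colon\sF_j\to\sY$.

The \emph{free amalgam} of two labelled hypergraphs over a common substructure is their union, with no further identifications and no further edges. Each of its cliques lies in one of the two sides, so it is again a labelled hypergraph.

\begin{lemma}\label{lem:adm}
The following labelled hypergraphs are admissible.
\begin{enumerate}
\item\label{a:small} Any labelling of $\KN-e$ or of a hypergraph with at most $u$ vertices.
\item\label{a:gadget} Any labelling of $\sF_j$ with $(\lambda(\bar c_{j,1}),\dots,\lambda(\bar c_{j,r_j}))\in R_j$.
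\item\label{a:amalg} The free amalgam of two admissible ones over at most $u$ vertices.
\item\label{a:pull} A hypergraph labelled by $\lambda\circ g$, where $g$ is a homomorphism into an admissible hypergraph with labelling $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hypergraph with at most $u$ vertices maps to $\KN-e$. Hence the first two items follow from Lemma~\ref{lem:gadgets}\eqref{g:rigid} and~\eqref{g:clique}. Item~\eqref{a:pull} follows by composing homomorphisms.

For~\eqref{a:amalg}, consider a homomorphism from $\sF_j$ to the amalgam. It is injective on the $u+1$ vertices from Lemma~\ref{lem:gadgets}\eqref{g:central}, so it sends one of them outside the common part. The whole image then lies on the same side as that vertex.
\end{proof}

\subsection{The generic labelled hypergraph}\label{sec:generic}
Call a countable admissible $\sM$ \emph{generic} if it is existentially closed in the following sense. Whenever $\sM$ is a substructure of an admissible $\sM'$ and $Y\subseteq M'$ is finite, $Y$ has an embedding into $\sM$ that fixes $Y\cap M$ pointwise.

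There are only countably many finite labelled hypergraphs, and admissibility passes to substructures and to unions of chains. So a generic $\sM$ exists by the usual chain construction: go through all finite extension problems over finite subsets, and solve each one that can still be solved in an admissible extension. Lemma~\ref{lem:adm}\eqref{a:amalg} immediately gives the following.

\begin{lemma}\label{lem:ext}
Let $\sM$ be generic, and let $X\subseteq M$ with $|X|\leq u$. Every finite admissible extension of $X$ embeds into $\sM$ over $X$. In particular, every finite admissible hypergraph embeds into $\sM$.
\end{lemma}

Next we express admissibility by finitely many obstructions. In a labelled hypergraph, let $V_j$ consist of the $r_j$-tuples of disjoint carriers whose union is a clique and whose tuple of labels is \emph{not} in $R_j$. Let $\mathcal{F}$ be the following set of $\{E,V_1,\dots,V_t\}$-structures: $\KN$, and each $\sF_j$ with the single tuple $(\bar c_{j,1},\dots,\bar c_{j,r_j})$ in $V_j$. A labelled hypergraph is admissible if and only if no member of $\mathcal{F}$ maps homomorphically to it. The members of $\mathcal{F}$ are connected and have at most $\rho$ elements. In a free amalgam, every tuple of $E$ or $V_j$ lies in one side.

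Let $\Phi$ be the set of pp-formulas over $\{E,V_1,\dots,V_t\}$ that have at least one free variable and at most $\rho$ variables in total. It is finite up to equivalence. A \emph{hull} of a finite set $X\subseteq M$ is a finite superset of $X$ in $M$ that contains witnesses for all formulas of $\Phi$ that hold on tuples from $X$. An embedding of a hull of $X$ preserves $\Phi$ on $X$.

\begin{lemma}\label{lem:bf}
Let $\sM_1,\sM_2$ be generic, let $X\subseteq M_1$ be finite, and let $f\colon X\to\sM_2$ be an embedding that preserves the formulas in $\Phi$. Then the free amalgam of $\sM_1$ and $\sM_2$ along $f$ is admissible, and $f$ extends to an isomorphism $\sM_1\to\sM_2$.
\end{lemma}

\begin{proof}
Suppose that $g$ is a homomorphism from some $\sF\in\mathcal{F}$ to the amalgam. Its image is not contained in one side, so it meets $X$. Take the conjunction of all atomic facts of $\sF$ on $g^{-1}(M_1)$, and quantify the variables outside $g^{-1}(X)$. This formula is in $\Phi$. It holds in $\sM_1$ under $g$, and hence in $\sM_2$ under $f\circ g$. Redefine $g$ on $g^{-1}(M_1\setminus X)$ using witnesses in $\sM_2$. This gives a homomorphism $\sF\to\sM_2$, a contradiction. So the amalgam is admissible.

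As $\sM_2$ is generic, it follows that $f$ extends to an embedding of any finite superset of $X$ in $M_1$. Likewise $f^{-1}$ extends to any finite superset of $f(X)$ in $M_2$. Taking a hull of $f(X)$ shows that $f^{-1}$ preserves $\Phi$. Taking a hull of $X\cup\{a\}$ shows that $f$ extends to a $\Phi$-preserving embedding of $X\cup\{a\}$, for any $a\in M_1$. The same applies to $f^{-1}$, and a back-and-forth argument finishes the proof.
\end{proof}

Fix a generic $\sM=(\sG,\lambda)$, with domain $M$. Its underlying hypergraph $\sG$ is the one in Theorem~\ref{thm:main}. By Lemmas~\ref{lem:adm} and~\ref{lem:ext}, each element of $A$ labels infinitely many carriers. A \emph{lift} of $\alpha\in\Aut(\sA)$ is an automorphism $g$ of $\sG$ with $\lambda\circ g=\alpha\circ\lambda$. Lifts preserve each $V_j$, and hence $\Phi$.

\begin{proposition}[Basic properties of $\sM$]\label{prop:basic}\
\begin{enumerate}
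\item\label{b:lift} Every $\alpha\in\Aut(\sA)$ has a lift.
\item\label{b:free} Let $X_1,X_2\subseteq M$ be finite and $X_0\subseteq X_1\cap X_2$. There are $g_1,g_2\in\Aut(\sM)$ that agree on $X_0$ such that $g_1(X_1)\cup g_2(X_2)$ induces the free amalgam of $X_1$ and $X_2$ over $X_0$.
\item\label{b:univ} Every countable admissible hypergraph embeds into $\sM$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~\eqref{b:lift}, note that $(\sG,\alpha\circ\lambda)$ is generic as well. Apply Lemma~\ref{lem:bf} to the empty map from it to $\sM$.

For~\eqref{b:free}, the free amalgam of two copies of $\sM$ over $X_0$ is admissible by Lemma~\ref{lem:bf}. Take a hull of $X_1$ in the first copy and a hull of $X_2$ in the second, and embed their union into $\sM$. The resulting maps on $X_1$ and $X_2$ preserve $\Phi$, so they extend to automorphisms.

For~\eqref{b:univ}, each finite substructure embeds into $\sM$. Its embeddings fall into finitely many $\Aut(\sM)$-orbits, by Lemma~\ref{lem:bf} and because $\Phi$ is finite. K\H{o}nig's lemma gives compatible orbits along an exhausting chain of finite substructures. Composing with automorphisms turns them into compatible embeddings.
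\end{proof}

The next lemma yields both finite boundedness and the Ramsey property.

\begin{lemma}\label{lem:local}
Let $\sX$ be a finite labelled hypergraph, and let $\mathcal{S}$ be a family of subsets of $X$ with an embedding $e_S\colon S\to\sM$ for each $S\in\mathcal{S}$. Suppose that for each $U\subseteq X$ with $|U|\leq\rho$ there is a map $h_U\colon U\to M$ such that
\begin{itemize}
\item $h_U$ preserves edges and labels, and
\item $\varphi(e_S(\bar x))$ implies $\varphi(h_U(\bar x))$ for all $\varphi\in\Phi$, $S\in\mathcal{S}$, and tuples $\bar x$ from $S\cap U$.
\end{itemize}
Then there is an embedding $e\colon\sX\to\sM$ such that $e(\bar x)$ and $e_S(\bar x)$ satisfy the same formulas of $\Phi$, for all $S\in\mathcal{S}$ and all tuples $\bar x$ from $S$.
\end{lemma}

\begin{proof}
For each $S\in\mathcal{S}$, freely attach to $\sX$ over $S$ a new copy $Y_S$ of a hull of $e_S(S)$. We claim that the result $\sY$ is admissible.

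Suppose that $g\colon\sF\to\sY$ is a homomorphism with $\sF\in\mathcal{F}$. Put $U:=g(F)\cap X$, and define $g':=h_U\circ g$ on $g^{-1}(X)$. This map preserves $E$ and all $V_j$. For $S\in\mathcal{S}$, take the conjunction of the atomic facts of $\sF$ on $g^{-1}(Y_S)$, and quantify the variables outside $g^{-1}(S)$. This formula holds in $\sM$ under $e_S\circ g$. It is either a sentence or a member of $\Phi$, so it holds under $g'$ as well. Use its witnesses to extend $g'$ to $g^{-1}(Y_S\setminus S)$. These sets are pairwise disjoint, and $g$ maps each tuple of $\sF$ into $X$ or into some $Y_S$. We thus obtain a homomorphism $\sF\to\sM$, a contradiction.

Hence $\sY$ has an embedding $e$ into $\sM$. Each map $e\circ e_S^{-1}$ preserves $\Phi$. By Lemma~\ref{lem:bf} it extends to an automorphism, so it also preserves the negations of these formulas.
\end{proof}

\subsection{The ground structure}
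Let $\sB$ be an expansion of $\sA$ with a finite relational signature. We define $\GB$ as the expansion of $\sG$ by
\begin{itemize}
\item the relations defined in $\sM$ by the formulas of $\Phi$, and
\item the relations $\lambda^{-1}(R)$ on tuples of carriers, where $R$ is equality or a relation of $\sB$.
\end{itemize}
Since $\lambda$ is surjective, the automorphisms of $\GB$ are exactly the lifts of the automorphisms of $\sB$. In particular, $\Aut(\sM)\subseteq\Aut(\GB)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, items~\eqref{m:random}--\eqref{m:ramsey}]\

\smallskip\textit{Item~\eqref{m:random}.}
Hypergraphs with at most $k$ vertices have no carriers and are admissible, so they embed into $\sG$. Let $f$ be an isomorphism between two such subhypergraphs of $\sG$. By Lemma~\ref{lem:ext}, $f$ extends to an embedding of a hull of its domain. Hence it preserves $\Phi$, and it extends to an automorphism of $\sM$ by Lemma~\ref{lem:bf}.

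Let $X_0\subseteq M$ be finite and $a\notin X_0$. Apply Proposition~\ref{prop:basic}\eqref{b:free} with $X_1=X_2=X_0\cup\{a\}$. Then $g_2^{-1}\circ g_1$ fixes $X_0$ and moves $a$. So there is no algebraicity.

\smallskip\textit{Item~\eqref{m:fbh}.}
Let $f$ be a finite partial isomorphism of $\sG$ that preserves $\Phi$. Suppose that $\lambda\circ f=\alpha\circ\lambda$ on the carriers in its domain, for some $\alpha\in\Aut(\sB)$. If $g$ is a lift of $\alpha$, then Lemma~\ref{lem:bf} applies to $g^{-1}\circ f$. So $f$ extends to an automorphism of $\GB$.

The orbit of a tuple is therefore determined by its atomic type in $\sG$, the formulas of $\Phi$ that hold on its entries, and the $\Aut(\sB)$-orbit of the labels of its carriers. This proves the claim on $\omega$-categoricity. A finite partial isomorphism of $\GB$ induces one of $\sB$ on the labels, which proves the claim on homogeneity.

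Now let $\sB$ be finitely bounded homogeneous. Choose $q\geq 3$ to be at least the size of every bound and at least twice the arity of every relation of $\sB$. Let $\sX$ be a finite structure all of whose substructures of size at most $\max(\rho,mq)$ embed into $\GB$. It suffices to show that $\sX$ embeds into $\GB$.

By assumption, the $\{E\}$-reduct of $\sX$ is a hypergraph, and the relations $\lambda^{-1}(R)$ hold only on tuples of carriers. Moreover, $\lambda^{-1}(=)$ is an equivalence relation on the carriers that is compatible with all of these relations. The quotient is a structure in the signature of $\sB$ which omits the bounds. An embedding of it into $\sB$ gives a labelling of $\sX$.

For each $S\subseteq X$ with $|S|\leq\rho$, choose an embedding $e_S\colon S\to\GB$. It induces a partial isomorphism of $\sB$ on the labels. Since $\sB$ is homogeneous, we may compose $e_S$ with a lift so that it preserves labels. Lemma~\ref{lem:local}, with $h_U:=e_U$, now gives an embedding of labelled hypergraphs $\sX\to\sM$ that respects all relations from $\Phi$ and their complements. This is an embedding into $\GB$.

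\smallskip\textit{Item~\eqref{m:ramsey}.}
Let $\sM^\Phi$ be the expansion of $\sG$ by the relations from $\Phi$ and the relations $\lambda^{-1}(a)$ for $a\in A$. It is homogeneous by Lemma~\ref{lem:bf}, and its age has strong amalgamation by Proposition~\ref{prop:basic}\eqref{b:free}. Let $\prec$ be a generic linear order for $\sM^\Phi$.

By Proposition~\ref{prop:basic}\eqref{b:lift}, permuting the labels by $\alpha\in\Aut(\sB)$ does not change the age of $(\sM^\Phi,\prec)$. So $\alpha$ has a lift that preserves $\prec$, by the uniqueness of Fra\"iss\'e limits. As in the previous item, it follows that $(\GB,\prec)$ is homogeneous. Thus $\prec$ is also a generic linear order for $\GB$.

The action on labels is a continuous surjective homomorphism $\Aut(\GB,\prec)\to\Aut(\sB)$ with kernel $\Aut(\sM^\Phi,\prec)$. It is open because the groups are Polish. By Theorem~\ref{thm:kpt}, it remains to show that $(\sM^\Phi,\prec)$ is Ramsey.

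For a finite $A_0\subseteq A$, let $\mathcal{K}$ consist of the members of $\age(\sM^\Phi,\prec)$ whose labels lie in $A_0$. It suffices to show that each such class is Ramsey. We view $\mathcal{K}$ as a class in a finite signature. It is hereditary. It has strong amalgamation because the amalgams from Proposition~\ref{prop:basic}\eqref{b:free} contain no new carriers.

Let $\st{C}$ satisfy the three conditions of Theorem~\ref{thm:hn} with $n=\rho$. Tuples in relations span irreducible substructures, and so do cliques. Since these substructures belong to $\mathcal{K}$, the edges and labels of $\st{C}$ form a labelled hypergraph $\sX$. Let $\mathcal{S}$ be the family of irreducible substructures of $\st{C}$, with embeddings $e_S$ into $(\sM^\Phi,\prec)$. The third condition provides the maps $h_U$ required in Lemma~\ref{lem:local}, so we obtain an embedding $e\colon\sX\to\sM$ as in that lemma. Expand $\sX$ by the preimages under $e$ of the relations from $\Phi$, and by a linear extension of the acyclic relation $\prec$ of $\st{C}$. The result lies in $\mathcal{K}$, and the identity is a homomorphism-embedding from $\st{C}$ into it. Hence $\mathcal{K}$ is Ramsey.
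\end{proof}

\section{Simplifying the conjecture}\label{sec:transfer}

\subsection{Reductions and cores}
We first recover $\sA$ from the edges of $\sG$ alone.

\begin{lemma}\label{lem:int}
The map $\lambda$ is a pp-interpretation of $\sA$ in $\sG$. Moreover, $\neq$ is pp-definable in $\sG$, and every endomorphism of $\sG$ is an embedding.
\end{lemma}

\begin{proof}
The set of carriers is defined by a conjunction of edges. Let $\varphi_j(\bar x_1,\dots,\bar x_{r_j})$ be the pp-formula stating that some homomorphism $\sF_j\to\sG$ sends each $\bar c_{j,i}$ to $\bar x_i$. It holds if and only if the $\bar x_i$ are disjoint carriers whose union is a clique and whose tuple of labels is in $R_j$. One direction is admissibility. The other follows from Lemma~\ref{lem:adm}\eqref{a:gadget} and Lemma~\ref{lem:ext}.

We claim that $\lambda^{-1}(R_j)$ is defined by
\[ \exists\bar y_1\dots\exists\bar y_{r_j}\Big(\varphi_j(\bar y_1,\dots,\bar y_{r_j})\wedge\bigwedge\nolimits_i\varphi_1(\bar x_i,\bar y_i)\Big). \]
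Since $R_1$ is equality, every tuple satisfying this formula lies in $\lambda^{-1}(R_j)$. Conversely, let $\bar x_1,\dots,\bar x_{r_j}$ be carriers, possibly overlapping, whose tuple of labels is in $R_j$. Extend their union by disjoint $m$-tuples $\bar y_1,\dots,\bar y_{r_j}$ of new vertices, and make every $\ell$-set containing a new vertex an edge. Give $\bar y_i$ the label of $\bar x_i$, and label the other new carriers arbitrarily. This extension has at most $u$ vertices. So it is admissible, and Lemma~\ref{lem:ext} realizes it in $\sM$. This provides the witnesses.

Let $\nu(\bar x)$ be the pp-formula stating that some homomorphism from $\KN-e$ sends the missing edge to $\bar x$. It fails on all edges of $\sG$, since there is no clique of size $N$. It holds on all injective non-edges, by Lemmas~\ref{lem:adm}\eqref{a:small} and~\ref{lem:ext}. The same lemmas then show that $\exists\bar z\,(E(x,\bar z)\wedge\nu(y,\bar z))$ defines $x\neq y$. Endomorphisms preserve $\neq$ and $\nu$, so they are embeddings.
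\end{proof}

The \emph{symmetrization} $\sX^s$ of an $\{E\}$-structure $\sX$ is obtained by closing $E$ under permutations of coordinates.

\begin{lemma}\label{lem:csp}
For a finite $\{E\}$-structure $\sX$, the following are equivalent:
\begin{enumerate}
\item $\sX\to\sG$;
\item $\sX^s$ is a hypergraph that has an admissible labelling;
\item $\sX^s$ embeds into $\sG$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sX\to\sG$, then all tuples of $\sX$ are injective and $\sX^s\to\sG$. So the first item implies the second by Lemma~\ref{lem:adm}\eqref{a:pull}. The second implies the third by Lemma~\ref{lem:ext}, and the third clearly implies the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items~\eqref{m:int}--\eqref{m:core}]
Item~\eqref{m:int} follows from Lemmas~\ref{lem:int} and~\ref{lem:csp}.

\smallskip\textit{Item~\eqref{m:red}.}
The pp-interpretation reduces $\CSP(\sA)$ to $\CSP(\sG)$. For the converse, let $\sX$ be an instance of $\CSP(\sG)$. For each $j$, consider the relation
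\[ Q_j:=\big\{(f(\bar c_{j,1}),\dots,f(\bar c_{j,r_j}))\mid f\colon\sF_j\to\sX^s\text{ a homomorphism}\big\} \]
on $X^m$. The output is the quotient of $(X^m;Q_2,\dots,Q_t)$ by the equivalence relation generated by $Q_1$. If $\sX$ has a non-injective tuple or $\KN\to\sX^s$, we additionally put all tuples into all relations.

In the latter case $\sX\not\to\sG$, and the output does not map to $\sA$ because $\sA$ is non-contractible. Otherwise, the output maps to $\sA$ exactly when $\sX^s$ has an admissible labelling. By Lemma~\ref{lem:csp}, the reduction is correct. Everything in it is existential positive except for the generated equivalence relation. That relation can be computed in Datalog, and in logarithmic space by~\cite{Reingold}.

\smallskip\textit{Item~\eqref{m:core}.}
The hypergraph $\sG$ is a reduct of $\sG_{\sA}$, which is $\omega$-categorical by item~\eqref{m:fbh}. By Lemma~\ref{lem:int}, each endomorphism $f$ of $\sG$ induces an endomorphism $\hat f$ of $\sA$ with $\lambda\circ f=\hat f\circ\lambda$. Automorphisms induce automorphisms.

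Suppose that $\sA$ is a model-complete core. Let $f$ be an endomorphism of $\sG$, and let $X\subseteq M$ be finite, with a hull $Y$. Choose $\alpha\in\Aut(\sA)$ that agrees with $\hat f$ on the labels occurring in $Y$, and let $g$ be a lift of $\alpha$. By Lemma~\ref{lem:int}, $g^{-1}\circ f$ restricts to an embedding of the labelled hypergraph $Y$. So it preserves $\Phi$ on $X$, and by Lemma~\ref{lem:bf} it agrees on $X$ with an automorphism. Hence so does $f$.

Conversely, suppose that $\sG$ is a model-complete core, and let $\beta$ be an endomorphism of $\sA$. Then $(\sG,\beta\circ\lambda)$ is admissible, so it embeds into $\sM$ by Proposition~\ref{prop:basic}\eqref{b:univ}. This embedding is an endomorphism $f$ of $\sG$ with $\hat f=\beta$. Given a finite $A_0\subseteq A$, pick a carrier for each of its elements, and pick $g\in\Aut(\sG)$ that agrees with $f$ on these carriers. Then $\hat g\in\Aut(\sA)$ agrees with $\beta$ on $A_0$.
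\end{proof}

\subsection{The hardness criterion}
In~\cite{PRSSW}, the hardness criterion is transferred by means of the pseudo-Siggers identity. This is where orbit growth enters, through~\cite{BKOPP}. We use graphs of large girth instead.

Let $Z$ be a finite graph. A \emph{cell} of $Z$ is the empty set, a single vertex, or an edge. For a cell $S$, let $\Col(S)$ be the set of its proper $3$-colourings.

Let $\sW$ be a finite structure. If $S\subseteq S'$ are cells, then the restriction $\Col(S')\to\Col(S)$ is surjective. So we may regard the direct power $\sW^{\Col(S)}$ as a substructure of $\sW^{\Col(S')}$. Suppose that a function on $\Col(\{v,w\})$ is determined by the colour of $v$ and also by the colour of $w$. Then it is constant, because any two colours for $v$ are compatible with a common colour for $w$. Hence each function belongs to a least cell, its \emph{support}.

We write $\pw{\sW}$ for the union of all the structures $\sW^{\Col(S)}$ under these identifications. For an element $x$ of $\pw{\sW}$ and a proper colouring $\gamma$ defined on its support, we write $x(\gamma)\in W$ for the value of $x$. A tuple $\bar x$ lies in a relation $R$ of $\pw{\sW}$ if and only if the union $S$ of its supports is a cell and $\bar x(\gamma)\in R^{\sW}$ for all $\gamma\in\Col(S)$. A homomorphism $Z'\to Z$ induces a homomorphism $\sW^{\langle Z'\rangle}\to\pw{\sW}$.

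\begin{lemma}[cf.~\cite{BMOOPW}]\label{lem:criterion}
A structure $\st{C}$ with a finite relational signature pp-constructs $\st{K}_3$ if and only if it has a non-empty finite substructure $\sW$ such that every finite graph $Z$ with $\pw{\sW}\to\st{C}$ is $3$-colourable.
\end{lemma}

\begin{proof}
Suppose that $\st{C}$ pp-interprets $\st{P}$ with $\st{K}_3\to\st{P}\to\st{K}_3$. Let $\psi$ be a pp-definition of the preimage of the edge relation. Let $\bar a_1,\bar a_2,\bar a_3$ be tuples representing a triangle. Let $W$ contain their entries, as well as witnesses for $\psi(\bar a_i,\bar a_j)$ for all $i\neq j$.

For a vertex $v$ of $Z$, let $\bar x_v$ be the tuple in $\pw{\sW}$ with $\bar x_v(\gamma)=\bar a_{\gamma(v)}$. Since pp-formulas are preserved by direct products, $\psi(\bar x_v,\bar x_w)$ holds for every edge $\{v,w\}$. Hence $\pw{\sW}\to\st{C}$ implies $Z\to\st{P}\to\st{K}_3$.

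Conversely, let $\sW$ be as in the statement. Let $\st{P}$ have as vertices the homomorphisms $\sW^3\to\st{C}$. Join two of them if they are the restrictions to $\sW^{\Col(\{v\})}$ and $\sW^{\Col(\{w\})}$ of a single homomorphism $\sW^{\Col(\{v,w\})}\to\st{C}$, where $\{v,w\}$ is an edge. This relation is symmetric, $\st{P}$ is pp-interpretable in $\st{C}$, and the three projections form a triangle.

If a finite connected graph $Z$ maps to $\st{P}$, then the homomorphisms attached to its vertices and edges combine to a homomorphism $\pw{\sW}\to\st{C}$. So $Z$ is $3$-colourable. In particular $\st{P}$ has no loops, and $\st{P}\to\st{K}_3$ by compactness.
\end{proof}

\begin{proposition}\label{prop:K3}
If one of $\sA$, $\sG$, and $\sG^+$ pp-constructs $\st{K}_3$, then all three do. In particular, Theorem~\ref{thm:main}\eqref{m:K3} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:int}, the property passes from $\sA$ to $\sG$, and it clearly passes from $\sG$ to $\sG^+$. Suppose that $\sA$ does not pp-construct $\st{K}_3$, and let $\sW$ be a non-empty finite substructure of $\sG^+$. By Lemma~\ref{lem:criterion}, it suffices to find a graph $Z$ that is not $3$-colourable and satisfies $\pw{\sW}\to\sG^+$.

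Let $\sA_0$ be a non-empty finite substructure of $\sA$ that contains the labels of all carriers in $W$. By Lemma~\ref{lem:criterion}, there are a graph $Z$ that is not $3$-colourable and a homomorphism $g\colon\pw{\sA_0}\to\sA$. By Theorem~\ref{thm:sparse}, we may assume that $Z$ has girth greater than $2\rho$. The $\{E\}$-reduct $\sY$ of $\pw{\sW}$ is a hypergraph. We show that it has an admissible labelling.

Let $C$ be a clique of $\sY$, and let $S$ be the union of the supports of its elements. Any two elements of $C$ lie in a common edge, so any two vertices of $S$ are adjacent in $Z$. As $Z$ has no triangles, $S$ is a cell. Evaluation at any $\gamma\in\Col(S)$ maps $C$ injectively to a clique of $\sG$. In particular, $|C|<N$.

If $\bar c$ is a carrier of $\sY$, then the function $\gamma\mapsto\lambda(\bar c(\gamma))$ is therefore an element $\mu(\bar c)$ of $\pw{\sA_0}$. We label $\bar c$ by $g(\mu(\bar c))$.

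Let $f\colon\sF_j\to\sY$ be a homomorphism, and put $\bar d_i:=f(\bar c_{j,i})$. These carriers form a clique, so the union $S$ of their supports is a cell. Let $T\supseteq S$ be the union of the supports of all elements in the image of $f$. Then $|T|\leq 2\rho$, so $T$ induces a forest in $Z$. Hence every $\gamma\in\Col(S)$ extends to a proper $3$-colouring $\gamma'$ of $T$. The map $x\mapsto f(x)(\gamma')$ is a homomorphism $\sF_j\to\sG$. Since $\sM$ is admissible, we get
\[ \big(\lambda(\bar d_1(\gamma)),\dots,\lambda(\bar d_{r_j}(\gamma))\big)\in R_j\qquad\text{for all }\gamma\in\Col(S). \]
Thus $(\mu(\bar d_1),\dots,\mu(\bar d_{r_j}))$ satisfies $R_j$ in $\pw{\sA_0}$; for $j=1$, this means that its two entries are equal. Applying $g$ shows that the labelling is admissible.

By Lemma~\ref{lem:ext}, the hypergraph $\sY$ has an embedding $e$ into $\sG$. It remains to check that $e$ preserves $I_E$ and $I_4$. Let $(\bar x,y,z)$ be in the relation $I_E$ of $\pw{\sW}$, and suppose that $e(\bar x)$ is an edge. Then $\bar x$ is an edge of $\sY$. So for each colouring $\gamma$ of the cell supporting $(\bar x,y,z)$, the tuple $\bar x(\gamma)$ is an edge, and hence $y(\gamma)=z(\gamma)$. Therefore $y=z$. The argument for $I_4$ is the same.
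\end{proof}

\subsection{Polymorphisms and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
Let $f$ be a polymorphism of $\sG^+$. It is not constant, so after deleting dummy variables we may assume that it depends on all of its $n\geq 1$ arguments. For each $i$, fix $y^i,z^i\in M^n$ that differ only in coordinate $i$ and satisfy $f(y^i)\neq f(z^i)$.

If $x,x'\in M^n$ differ in coordinate $i$, then $(x,x',y^i,z^i)$ is in $I_4$ in every coordinate. So $f(x)\neq f(x')$; this is the known argument for $I_4$ from~\cite{BCP}. Similarly, if an $\ell$-tuple $\bar x$ over $M^n$ is not an edge in coordinate $i$, then $(\bar x,y^i,z^i)$ is in $I_E$ in every coordinate. So $f(\bar x)$ is not an edge. Hence $f$ is an embedding of $\sG^n$ into $\sG$.

Conversely, every such embedding preserves $I_4$ and $I_E$. To obtain one, label the carriers of $\sG^n$ through the first projection, and apply Lemma~\ref{lem:adm}\eqref{a:pull} and Proposition~\ref{prop:basic}\eqref{b:univ}.

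By Lemma~\ref{lem:int}, $\sG$ and $\sG^+$ have the same endomorphisms and the same automorphisms. This gives item~\eqref{m:core}. Item~\eqref{m:K3} is Proposition~\ref{prop:K3}.

For item~\eqref{m:red}, it remains to reduce $\CSP(\sG^+)$ to $\CSP(\sG)$. Given an instance $\sX$, let $\approx$ be the least equivalence relation on $X$ such that $y\approx z$ whenever
\begin{itemize}
\item $I_4(x,x',y,z)$ holds for some $x\approx x'$, or
\item $I_E(\bar x,y,z)$ holds for some $\bar x$ that is entrywise equivalent to a permutation of a tuple in $E$.
\end{itemize}
This relation is definable in Datalog. Let $\sX'$ be the quotient of the $\{E\}$-reduct of $\sX$ by $\approx$. Every homomorphism $\sX\to\sG^+$ is constant on the classes of $\approx$, so it gives $\sX'\to\sG$. Conversely, if $\sX'\to\sG$, then $(\sX')^s$ embeds into $\sG$ by Lemma~\ref{lem:csp}. By the definition of $\approx$, the resulting map on $X$ preserves $I_4$ and $I_E$.
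\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Contractible templates have CSPs in P. For all other templates, Theorem~\ref{thm:main} with $\ell=2$ gives the first item. Applying it with $(k+2,k+1)$ in place of $(k,\ell)$ gives the second.

For the third item, take the generic superposition of $\st{D}$ with the $k$-transitive ground structure $\GB$ just obtained. It is finitely bounded homogeneous, and it has copies of $\sG$ and $\st{D}$ as reducts. Every injection between sets of at most $k$ elements is a partial isomorphism of $\GB$. So by homogeneity, the superposition has the same orbits of $k$-tuples as $\st{D}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The structure $\mathbb{Q}\wr\sA$ has domain $\mathbb{Q}\times A$. Its relations are the preimages of $R_1,\dots,R_t$ under the second projection, so it pp-interprets $\sA$. By Proposition~\ref{prop:K3}, it suffices to pp-interpret $(\mathbb{Q}\wr\sA,{\neq},I_4)$ in $\sG^+$.

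All fibres of $\lambda$ are countably infinite. So the set of carriers with the relations $\lambda^{-1}(R_j)$ is a copy of $\mathbb{Q}\wr\sA$, and it is pp-definable in $\sG$ by Lemma~\ref{lem:int}. The relations $\bar x\neq\bar y$ and $(\bar x=\bar x'\Rightarrow\bar y=\bar z)$ on $m$-tuples are preserved by all injective operations. Hence they are preserved by all polymorphisms of the $\omega$-categorical structure $(M;{\neq},I_4)$. By~\cite{BN}, every relation preserved by all polymorphisms of an $\omega$-categorical structure is pp-definable in it. Since $\neq$ is pp-definable in $\sG$, both relations are pp-definable in $\sG^+$.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}

We have shown that Conjecture~\ref{conj} loses no generality when the template is an undirected graph, or when the orbits and the action of the polymorphisms are trivialized up to a fixed arity. Three further simplifications would be valuable, and our method provides none of them.

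\subsection{Ramsey expansions}
It is asked in~\cite{PRSSW} whether the ground structure may be assumed Ramsey. Bodirsky, Hubi\v{c}ka, and Kone\v{c}n\'y~\cite{BHK} have since found a finitely bounded homogeneous structure $\st{T}$ with no $\omega$-categorical expansion whose automorphism group is extremely amenable.

No structure that interprets $\st{T}$ has such an expansion either. Otherwise its automorphism group would act continuously on $\st{T}$ with finitely many orbits of $n$-tuples for each $n$, and the closure of its image would be extremely amenable. So a construction which interprets its input, as ours and that of~\cite{PRSSW} do, cannot always produce a template with a Ramsey ground structure. A positive answer needs a different kind of reduction, or it has to use the assumption that the template does not pp-construct $\st{K}_3$.

\subsection{Cores}
Theorem~\ref{thm:main} preserves model-complete cores, but it does not create them. Carnevale, Feller, Karl, and Pinsker~\cite{CFKP} have announced that the scope of the conjecture is not closed under taking model-complete cores.

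\begin{openquestion}
Is Conjecture~\ref{conj} equivalent to its restriction to those templates in its scope that are model-complete cores?
\end{openquestion}

\subsection{Arity}
For $\ell=2$ our template is binary, but the arity of its ground structure grows with $k$ and with the signature of $\sB$.

\begin{openquestion}
Is there an $s$ such that Conjecture~\ref{conj} is equivalent to its restriction to ground structures whose relations have arity at most $s$?
\end{openquestion}

\begin{thebibliography}{99}

\bibitem{ABD} A.~Atserias, A.~Bulatov, and A.~Dawar. Affine systems of equations and counting infinitary logic. \emph{Theoret. Comput. Sci.} 410, 2009.

\bibitem{BBKMP} L.~Barto, B.~Bodor, M.~Kozik, A.~Mottet, and M.~Pinsker. Symmetries of graphs and structures that fail to interpret a finite thing. In \emph{LICS}, 2023. arXiv:2302.12112.

\bibitem{BKOPP} L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~V.~Pham, and M.~Pinsker. Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures. \emph{J. Math. Log.} 19, 2019.

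\bibitem{BOP} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223, 2018.

\bibitem{Bodirsky} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Lecture Notes in Logic 52, Cambridge University Press, 2021.

\bibitem{BCP} M.~Bodirsky, H.~Chen, and M.~Pinsker. The reducts of equality up to primitive positive interdefinability. \emph{J. Symb. Log.} 75, 2010.

\bibitem{BHK} M.~Bodirsky, J.~Hubi\v{c}ka, and M.~Kone\v{c}n\'y. A counterexample to the Ramsey expansion conjecture. arXiv:2612.28215.

\bibitem{BMPP} M.~Bodirsky, B.~Martin, M.~Pinsker, and A.~Pongr\'acz. Constraint satisfaction problems for reducts of homogeneous graphs. \emph{SIAM J. Comput.} 48, 2019.

\bibitem{BM} M.~Bodirsky and A.~Mottet. Reducts of finitely bounded homogeneous structures, and lifting tractability from finite-domain constraint satisfaction. In \emph{LICS}, 2016.

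\bibitem{BMOOPW} M.~Bodirsky, A.~Mottet, M.~Ol\v{s}\'ak, J.~Opr\v{s}al, M.~Pinsker, and R.~Willard. $\omega$-categorical structures avoiding height~1 identities. \emph{Trans. Amer. Math. Soc.} 374, 2021.

\bibitem{BN} M.~Bodirsky and J.~Ne\v{s}et\v{r}il. Constraint satisfaction with countable homogeneous templates. \emph{J. Logic Comput.} 16, 2006.

\bibitem{BP} M.~Bodirsky and M.~Pinsker. Schaefer's theorem for graphs. \emph{J. ACM} 62, 2015.

\bibitem{BPP} M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz. Projective clone homomorphisms. \emph{J. Symb. Log.} 86, 2021.

\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.

\bibitem{BDJN} J.~Bul\'in, D.~Deli\'c, M.~Jackson, and T.~Niven. A finer reduction of constraint problems to digraphs. \emph{Log. Methods Comput. Sci.} 11, 2015.

\bibitem{CFKP} R.~Carnevale, R.~Feller, L.~Karl, and M.~Pinsker. Encodings into finitely homogeneous structures: Thomas' conjecture. arXiv:2612.46848.

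\bibitem{CSS} G.~Cherlin, S.~Shelah, and N.~Shi. Universal graphs with forbidden subgraphs and algebraic closure. \emph{Adv. in Appl. Math.} 22, 1999.

\bibitem{DO} V.~Dalmau and J.~Opr\v{s}al. Local consistency as a reduction between constraint satisfaction problems. In \emph{LICS}, 2024.

\bibitem{FV} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28, 1998.

\bibitem{GJKMP} P.~Gillibert, J.~Jonu\v{s}as, M.~Kompatscher, A.~Mottet, and M.~Pinsker. When symmetries are not enough: a hierarchy of hard constraint satisfaction problems. \emph{SIAM J. Comput.} 51, 2022.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B} 48, 1990.

\bibitem{HuN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms). \emph{Adv. Math.} 356, 2019.

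\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov, and S.~Todor\v{c}evi\'c. Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} 15, 2005.

\bibitem{MNP} A.~Mottet, T.~Nagy, and M.~Pinsker. An order out of nowhere: a new algorithm for infinite-domain CSPs. In \emph{ICALP}, 2024.

\bibitem{MP} A.~Mottet and M.~Pinsker. Smooth approximations: an algebraic approach to CSPs over finitely bounded homogeneous structures. \emph{J. ACM} 71, 2024.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Chromatically optimal rigid graphs. \emph{J. Combin. Theory Ser. B} 46, 1989.

\bibitem{PRSSW} M.~Pinsker, J.~Rydval, M.~Sch\"obi, C.~Spiess, and P.~Winkler. Three fundamental questions in infinite-domain constraint satisfaction. arXiv:2502.06621.

\bibitem{Reingold} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55, 2008.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.

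\end{thebibliography}

\end{document}
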